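# Minimax Rates and a Phase Transition for Feature Learning in Kernel Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compositional kernel model applies Gaussian kernel ridge regression to $Ux$ and fits the $m\times d$ matrix $U$ on the same training objective, with no penalty or constraint on $U$. We determine how well it predicts when the regression function has smoothness $s$ and depends on $k$ unknown linear features, for $d=n^{o(1)}$. If $m=o(\log n)$, one ridge parameter, depending only on $n,m,d$, gives the minimax rate $n^{-2s/(2s+k)+o(1)}$ for all $s$ and all $k\le m$. Signal and noise directions need not be independent. If $m/\log n\to\infty$, the worst-case rate is exactly $n^{-2s/(4s+k)+o(1)}$, even with the best ridge parameter. The first result rests on a counting property of the Gaussian norm, which makes the objective dominate its own effective dimension. For rough link functions in fixed dimension, the same property shows that the fitted $U$ identifies the predictive subspace under dependent covariates.

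## 1 Introduction

The statistical purpose of feature learning is to make a high-dimensional problem as easy as a low-dimensional one. Whether plain minimization of a training objective achieves this is a basic question about compositional models.

We study it in the model of Chen, Li, Liu and Ruan [2]. Let $(X_i,Y_i)_{i\le n}$ be i.i.d. copies of $(X,Y)\in\mathbb R^d\times\mathbb R$, and let $H$ be the reproducing kernel Hilbert space (RKHS) of $e^{-\|u-u'\|^2}$ on $\mathbb R^m$. The model minimizes

$$
\mathcal I_n(U,f):=\mathbb E_n[(Y-f(UX))^2]+\lambda\|f\|_H^2,\qquad U\in\mathbb R^{m\times d},\ f\in H. \tag{1.1}
$$

We call $m\le d$ the *width*. The unconstrained model of [2] is the case $m=d$.

It is proved in [2] that minimizers recover the predictive subspace and its dimension. That result holds for fixed $d$ and fixed small $\lambda$, and it assumes that the signal and noise directions are independent up to a linear change of coordinates. It gives no rate. Two of the open questions in [2] ask whether the prediction error is governed by the intrinsic dimension, and whether restricting the width has a statistical benefit. This paper answers both for the Gaussian kernel.

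### 1.1 A Motivating Calculation

Let $\mathbf K_U$ be the Gram matrix of the points $UX_i$ and let $\mathbf y=(Y_i)_{i\le n}$. Minimizing over $f$ gives

$$
J_n(U):=\min_f\mathcal I_n(U,f)=\lambda\,\mathbf y^\top(\mathbf K_U+n\lambda I)^{-1}\mathbf y. \tag{1.2}
$$

If $U$ pulls all sample points far apart, then $\mathbf K_U\to I$ and $J_n(U)\to\frac{n\lambda}{1+n\lambda}\mathbb E_n[Y^2]$. For $n\lambda\ll1$, memorizing the data therefore makes the objective nearly zero. One might expect a metric fitted on the training loss to overfit in general.

Suppose, however, that $UX$ is spread over $V$ unit cubes. The fit then has about $V$ degrees of freedom, which lower the training loss by about $V/n$. A function of unit size on these cubes has squared norm about $V$, which costs $\lambda V$. For $\lambda$ slightly above $1/n$, the ridge term should thus act as a model selection penalty on $U$.

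This count ignores the number of degrees of freedom inside one cube, which becomes a power of $n$ when $m$ is of order $\log n$. The theorems below make both parts of the heuristic precise.

### 1.2 Main Results

We ask three questions.

- **(P1)** Do minimizers of (1.1) attain the minimax rate of the low-dimensional problem?
- **(P2)** Does the fitted $U$ find the predictive subspace when the covariates are dependent?
- **(P3)** What is the cost of a large width?

Write $F_*(x)=\mathbb E[Y\mid X=x]$ and $\varepsilon=Y-F_*(X)$. Define the excess risk, its penalized version, and the oracle value by

$$
\mathcal R(U,f):=\mathbb E[(f(UX)-F_*(X))^2],\qquad \mathcal E(U,f):=\mathcal R(U,f)+\lambda\|f\|_H^2,\qquad \Phi(\lambda):=\inf_{U,f}\mathcal E(U,f).
$$

The infimum of (1.1) need not be attained. We therefore call $(\hat U,\hat f)$ a *minimizer* if $\mathcal I_n(\hat U,\hat f)\le(1+1/n)\inf\mathcal I_n$. Such pairs always exist, and they include all exact minimizers.

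#### 1.2.1 Assumptions

**Assumption 1.1 (Signal and noise).** We have $|F_*|\le M$, and $\mathbb E[e^{u\varepsilon}\mid X]\le e^{M^2u^2/2}$ for all $u\in\mathbb R$.

**Assumption 1.2 (Non-degeneracy).** There are $\nu>0$ and $A\ge1$ such that one of the following holds.

- (i) $|F_*(X)|\ge\nu$ almost surely. In this case we set $A=1$.
- (ii) $m=d$ and $\mathbb E[F_*(X)^2]\ge\nu^2$. Moreover, after an invertible affine change of coordinates, $X$ has a density at most $A\varphi$, where $\varphi$ is the standard Gaussian density.

Case (ii) covers every nondegenerate Gaussian design and every bounded density with compact support. Case (i) places no condition on $X$. It can always be arranged when $M$ is known, by fitting $Y+2M$ and subtracting $2M$ from the prediction.

Let $\Delta_h^qg(z)=\sum_{j=0}^q(-1)^{q-j}\binom qj g(z+jh)$.

**Assumption 1.3 (Multi-index structure).** We have $F_*(x)=g(Bx)$, where $B\in\mathbb R^{k\times d}$ has rank $k\le m$ and $|g|\le M$. With $Z=BX$ and $q=\lfloor s\rfloor+1$,

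$$
\mathbb E[e^{\|Z\|/M}]\le2,\qquad \mathbb E[(\Delta_h^qg(Z))^2]\le M^2\|h\|^{2s}\quad\text{for all }h\in\mathbb R^k.
$$

For $M$ large enough, the smoothness condition holds for every $s$-Hölder link and every design. We write $S$ for the row space of $B$.

#### 1.2.2 Formal Statements

Two quantities appear throughout:

$$
t:=md\log n,\qquad \Lambda:=\Big\{40\Big(1+\frac{\log n}{m}\Big)\Big\}^{2m}.
$$

Note that $\Lambda=O(\log^{2m}n)$ for fixed $m$, and that $\Lambda=n^{o(1)}$ when $m=o(\log n)$.

The first theorem says that the training objective estimates the population objective with small *relative* error, uniformly over all $U$ and $f$.

**Theorem 1.** *Let Assumptions 1.1 and 1.2 hold and let $0<\eta\le1/2$. There is a universal constant $C$ such that, if*

$$
\frac{CM^2}{\nu^2\eta^2}\cdot\frac{A\Lambda+t}{n}\le\lambda\le1, \tag{1.3}
$$

*then the following hold with probability at least $1-1/n$.*

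*(a) For all $U$ and $f$,*
$$
\big|\mathcal I_n(U,f)-\mathbb E_n[\varepsilon^2]-\mathcal E(U,f)\big|\le\eta\,\mathcal E(U,f).
$$

*(b) Every minimizer satisfies $\mathcal E(\hat U,\hat f)\le(1+6\eta)\,\Phi(\lambda)$.*

The oracle inequality in (b) has no remainder term. It leads to the answer to (P1).

**Theorem 2.** *Let Assumptions 1.1 and 1.3 hold. In each case below, provided $\lambda\le1$, the bound holds for every minimizer with probability at least $1-1/n$. The constant $C$ depends only on $k,s,M$.*

*(a) Let Assumption 1.2 hold, let $n\ge n_0(M,\nu,A)$, and take $\lambda=\lambda_n:=(\Lambda+t)\log n/n$. Then*
$$
\mathcal R(\hat U,\hat f)\le\mathcal E(\hat U,\hat f)\le C\,(\lambda_n\log^kn)^{\frac{2s}{2s+k}}.
$$

*(b) Take $\lambda=\max\{n^{-\frac{2s+k}{4s+k}},\,C_1t/n\}$, where $C_1$ is a large universal constant. Then*
$$
\mathcal R(\hat U,\hat f)\le C\log^kn\,\Big\{n^{-\frac{2s}{4s+k}}+(t/n)^{\frac{2s}{2s+k}}\Big\}.
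$$

For the unconstrained model in fixed dimension, part (a) gives the rate

$$
\big(\log^{2d+k+1}n\,/\,n\big)^{2s/(2s+k)}.
$$

Up to the logarithm, no estimator does better, even one that is told $B$ [19]. The parameter $\lambda_n$ involves neither $s$ nor $k$, and no validation sample is used.

For (P2) we assume that the link is not smoother than $s$ along any direction of $S$. Self-similarity conditions of this kind are familiar from adaptive inference [7].

**Assumption 1.4 (Roughness).** There is a ball $O$ such that the density of $X$ is bounded below on the concentric ball of twice the radius. For every large integer $\ell$ there is $c_\ell>0$ such that
$$
\|\Delta_v^\ell F_*\|_{L_2(O)}\ge c_\ell\|v\|^s\qquad\text{for all }v\in S\text{ with }\|v\|\le c_\ell .
$$

An example is $g(z)=\sum_j\min(|z_j|,1)$, with $s=3/2$ and $O$ a small ball around the origin.

**Theorem 3.** *Fix $m=d$ and a law satisfying Assumptions 1.1, 1.2(ii), 1.3 and 1.4. Let $\lambda=\lambda_n$ and $\Omega=n^{1/(2s+k)}$. For every $\gamma>0$, with probability tending to one, every minimizer satisfies*

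$$
n^{-\gamma}(I+\Omega^2\Pi_S)\preceq I+\hat U^\top\hat U\preceq n^{\gamma}(I+\Omega^2\Pi_S).
$$

Thus $\hat U$ has $k$ singular values of order $\Omega\,n^{o(1)}$, and the others are at most $n^{o(1)}$. The dimension $k$ is the number of singular values above $\|\hat U\|_{\rm op}^{1/2}$. The span $\hat S$ of the top $k$ right singular vectors satisfies $\|\Pi_{\hat S}-\Pi_S\|_{\rm op}\le n^{o(1)}/\Omega$. This separation is weaker than the exact low rank proved in [2], but it requires no independence.

For (P3), fix $k$ and $s$, and fix $M$ large in terms of them. Let $\mathcal P_d$ be the class of laws that satisfy Assumptions 1.1 and 1.3 and have $F_*\ge1/2$. Call $\alpha$ *attainable* if, for some possibly data-dependent choice of $\lambda$, every minimizer has $\mathcal R(\hat U,\hat f)\le n^{-\alpha}$ with probability tending to one, uniformly over $\mathcal P_d$. Let $\alpha_*$ be the supremum of the attainable exponents.

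**Theorem 4.** *Let $k\le m\le d=n^{o(1)}$.*

*(a) If $m=o(\log n)$, then $\alpha_*=\dfrac{2s}{2s+k}$.*

*(b) If $m/\log n\to\infty$, then $\alpha_*=\dfrac{2s}{4s+k}$. Moreover, for each $\alpha>\alpha_*$ there are laws in $\mathcal P_d$ under which, with probability tending to one, every minimizer for every $\lambda>0$ has $\mathcal R(\hat U,\hat f)>n^{-\alpha}$.*

In this range of $d$, the exponent of the unconstrained model depends on the intrinsic dimension in both regimes. It is minimax for $d\ll\log n$ and strictly worse for $d\gg\log n$. In the second regime, any width $k\le m=o(\log n)$ restores the minimax exponent.

### 1.3 Technical Insights

Let
$$
N_n(U):=\operatorname{tr}\big(\mathbf K_U(\mathbf K_U+n\lambda I)^{-1}\big)
$$
be the effective dimension at $U$. The upper bounds follow from two properties.

- **(Uniform deviation)** Up to a small multiple of $\mathcal E(U,f)$, the error of the training objective is of order $(N_n(U)+t)/n$.
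- **(Counting property)** For every $f$, $N_n(U)\lesssim\Lambda\,\mathcal E(U,f)/\lambda$.

Together they bound the error by $(\Lambda+t)/(n\lambda)$ times the objective itself. In other words, a matrix $U$ cannot acquire degrees of freedom without paying for them, through either the bias or the ridge term.

For $m\gg\log n$ this breaks down. A small weight on many noise coordinates makes $\mathbf K_U$ close to $I$ at little cost, which lowers the training loss on pure noise. We show that resolving frequency $\omega$ in $k$ directions costs about $\sqrt{\omega^k/n}$ relative to such a solution, whereas an optimal estimator pays $\omega^k/n$. Balancing this cost against the squared bias $\omega^{-2s}$ gives the exponent $2s/(4s+k)$.

### 1.4 Related Works

- **(Compositional kernel models)** The formulation goes back to kernel dimension reduction [6], where the rank is prescribed. Li and Ruan [11] study the population objective and observe that stretching the input inflates the RKHS norm. The closest rate result is that of Huang, Labarrière, De Vito, Poggio and Rosasco [9]. They take a $C^r$ kernel, impose $\|U\|_{\rm op}\le1$, and choose the width as $k$ or by validation. Under a source condition they obtain exponents up to $r/(r+k)$, and they point out the gap to the conjectured optimum $2r/(2r+k)$. Theorem 2(a) reaches the optimal exponent in a different setting, with a Gaussian kernel and unrestricted $U$. Follain and Bach [5] prove rates $\min\{(d/n)^{1/2},n^{-1/6}\}$, up to logarithms, for a related model with penalized weights.

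- **(Learning the kernel)** Minimization of the training loss over Gaussian kernels was analyzed by Ying and Zhou [23], and by Srebro and Ben-David [17], through global complexity bounds. Lemma 1 below is a version of the pseudo-dimension argument of [17], and Lemma 4 is an optimistic-rate bound in the spirit of [18]. Theorem 2(b) is close to what these methods give. Its matching lower bound is new, to our knowledge.

- **(Adaptive estimation)** Gaussian kernels are known to give near-minimax rates when the bandwidth is selected on held-out data [3]. The same holds when the bandwidth and projection are given a prior [1, 20, 22]. Those procedures control complexity explicitly, whereas here the ridge term does it alone. Our approximation lemma is the construction of Eberts and Steinwart [3].

- **(High-dimensional kernels)** That a high-dimensional Gram matrix contains a multiple of the identity is due to El Karoui [4], and its regularizing effect was studied in [12]. Theorem 4(b) shows that a learned metric seeks out this effect at the expense of prediction. Methods based on the average gradient outer product [15, 24] learn the metric by a different rule, and our results do not apply to them.

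### 1.5 Notation

We write $\mathbb E_n$ for the sample average and $\Pi_S$ for the orthogonal projection onto $S$. The quantity $\mathcal E_n$ is $\mathcal E$ with $\mathbb E_n$ in place of $\mathbb E$. The vectors $\mathbf F$ and $\boldsymbol\varepsilon$ list the values of $F_*$ and $\varepsilon$ on the points under consideration. We assume $n\ge4$. The constants $C,c>0$ are universal in Sections 2–4, and may depend on $k,s,M$ afterwards.

## 2 Preliminaries

### 2.1 Gram Matrices

Every $f\in H$ satisfies $\|f\|_\infty\le\|f\|_H$. Fix points $x_i$ with Gram matrix $\mathbf K_U$, and let $\mathbf g=(f(Ux_i)+bF_*(x_i))_i$ with $b\in\mathbb R$. For $a>0$ and invertible $\Gamma\succeq\mathbf K_U+a^{-2}\mathbf F\mathbf F^\top$,

$$
\mathbf g^\top\Gamma^{-1}\mathbf g\le\|f\|_H^2+a^2b^2. \tag{2.1}
$$

Indeed, $|w^\top\mathbf g|\le\|f\|_H(w^\top\mathbf K_Uw)^{1/2}+|b|\,|w^\top\mathbf F|$ for every $w$. Apply Cauchy–Schwarz and take $w=\Gamma^{-1}\mathbf g$.

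For $\Gamma\succeq0$ put $\operatorname{df}(\Gamma)=\operatorname{tr}(\Gamma(\Gamma+n\lambda I)^{-1})$. This function is monotone and subadditive. It is bounded by both $\operatorname{rank}\Gamma$ and $\operatorname{tr}\Gamma/(n\lambda)$. In particular, $N_n(U)=\operatorname{df}(\mathbf K_U)\le1/\lambda$.

### 2.2 Discretization

**Lemma 1.** *Given at most $2n$ points of $\mathbb R^d$, there is a set $\mathcal U\subset\mathbb R^{m\times d}$ of size at most $e^{Ct}$ with the following property. For every $U$ there is $U'\in\mathcal U$ such that $\mathbf K_U$ and $\mathbf K_{U'}$ differ by at most $n^{-3}$ in each entry.*

*Proof.* A family of $N$ polynomials of degree at most two in $v$ variables realizes at most $(CN)^v$ sign vectors in $\{-1,0,1\}^N$ [14]. Apply this to the polynomials $U\mapsto\|U(x_i-x_j)\|^2-\log(n^3/l)$, for $1\le l\le n^3$. Choose one matrix for each sign vector. ∎

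### 2.3 Concentration

We use three standard inequalities.

**(C1)** [21] For fixed symmetric $N\times N$ matrices $A_i$ and independent uniform signs $\sigma_i$,
$$
\mathbb P\Big(\Big\|\sum_i\sigma_iA_i\Big\|_{\rm op}\ge u\Big)\le2N\exp\Big(-\frac{u^2}{2\|\sum_iA_i^2\|_{\rm op}}\Big).
$$

**(C2)** [8] If $\boldsymbol\varepsilon$ has independent $M$-sub-Gaussian coordinates and $0\preceq P\preceq I$, then $\boldsymbol\varepsilon^\top P\boldsymbol\varepsilon\le M^2(2\operatorname{tr}P+3u)$ with probability at least $1-e^{-u}$.

**(C3)** [10] If $\boldsymbol\varepsilon\sim\mathsf N(0,I)$ and $P\succeq0$, then $\boldsymbol\varepsilon^\top P\boldsymbol\varepsilon\ge\operatorname{tr}P-2\|P\|_F\sqrt u$ with probability at least $1-e^{-u}$.

## 3 Counting Property

Set $V(U):=\det(I+U^\top U)^{1/2}$. The model is equivariant under invertible affine maps of $X$. In case (ii) of Assumption 1.2 we therefore work in the coordinates where the density bound holds.

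**Theorem 5.** *Let Assumption 1.2 hold, with $A\le n$, and let $1/n\le\lambda\le1$. With probability at least $1-n^{-2}$, for all $U$ and $f$,*

$$
N_n(U)\le\frac{2A\Lambda}{\nu^2\lambda}\max\{\mathcal E(U,f),\,\mathcal E_n(U,f)\}. \tag{3.1}
$$

*In case (ii) we also have, deterministically,*

$$
\mathcal E(U,f)\ge\frac{\nu^2}{2\cdot6^dA}\min\{1,\lambda V(U)\}. \tag{3.2}
$$

Partition $\mathbb R^m$ into unit cubes $Q$ centered at the integer points. Write $p_Q=\mathbb P(UX\in Q)$, and write $\hat p_Q$ for its empirical version. We bound the objective from below, and the effective dimension from above, by a count of cubes.

### 3.1 The Objective Counts Cubes

**Lemma 2.** *For all $U$ and $f$,*
$$
\mathcal E(U,f)\ge4^{-m}\lambda\sum_Q\frac{\mathbb E[F_*(X)^2\,\mathbf 1\{UX\in Q\}]}{\lambda+p_Q}.
$$
*The same holds for the empirical measure.*

*Proof.* Choose any point $u_Q$ in each cube. Every row sum of the Gram matrix of these points is at most
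$$
\Big(\sum_{l\in\mathbb Z}e^{-(|l|-1)_+^2}\Big)^m\le4^m.
$$
Its operator norm is therefore at most $4^m$, so $\sum_Qf(u_Q)^2\le4^m\|f\|_H^2$. Since the points are arbitrary,

$$
\|f\|_H^2\ge4^{-m}\sum_Q\sup_Qf^2\ge4^{-m}\sum_{Q:\,p_Q>0}\frac{\mathbb E[f(UX)^2\,\mathbf 1\{UX\in Q\}]}{p_Q}.
$$

On the event $UX\in Q$, apply the inequality $(a-x)^2+wx^2\ge\frac{w}{1+w}a^2$ with $a=F_*(X)$, $x=f(UX)$ and $w=4^{-m}\lambda/p_Q$. Here $\frac w{1+w}\ge4^{-m}\lambda/(\lambda+p_Q)$. Take expectations and sum over $Q$. ∎

### 3.2 The Effective Dimension Counts Cubes

**Lemma 3.** *Let $\lambda\ge1/n$ and $L=\{10(1+\log n/m)\}^m$. For all $U$,*
$$
N_n(U)\le L\sum_Q\min\{1,\hat p_Q/\lambda\}.
$$

*Proof.* Let $\mathbf K_Q$ be the Gram matrix of the points $UX_i$ that lie in $Q$. Write $\mathbf K_U=\Psi^\top\Psi$, where $\Psi$ has columns $\psi_i$, and split $\sum_i\psi_i\psi_i^\top$ according to the cubes. Subadditivity gives $N_n(U)\le\sum_Q\operatorname{df}(\mathbf K_Q)$. The trace bound gives $\operatorname{df}(\mathbf K_Q)\le\hat p_Q/\lambda$. It remains to show $\operatorname{df}(\mathbf K_Q)\le L$.

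Translate $Q$ so that its center is the origin. Then $2\|u\|^2\le m/2$ on $Q$, and
$$
e^{-\|u-u'\|^2}=e^{-\|u\|^2}e^{-\|u'\|^2}\sum_{j\ge0}\frac{(2\langle u,u'\rangle)^j}{j!}.
$$
Let $\ell=\lceil m+\log n\rceil$. The terms with $j\le\ell$ form a positive semidefinite matrix of rank at most $\binom{\ell+m}{m}$.

The remaining terms also form a positive semidefinite matrix. Its diagonal entries are
$$
\mathbb P\big(\mathrm{Poisson}(2\|u\|^2)>\ell\big)\le e^{m-\ell}\le1/n,
$$
so its trace is at most $1\le n\lambda$. Hence
$$
\operatorname{df}(\mathbf K_Q)\le\binom{\ell+m}{m}+1\le\{e(3+\log n/m)\}^m+1\le L.\qquad∎
$$

### 3.3 Proof of Theorem 5

*Case (i).* Use $\min\{1,x\}\le2x/(1+x)$ in Lemma 3, and then the empirical form of Lemma 2:
$$
N_n(U)\le2L\sum_Q\frac{\hat p_Q}{\lambda+\hat p_Q}\le\frac{2\cdot4^mL}{\nu^2\lambda}\,\mathcal E_n(U,f).
$$
This gives (3.1), since $4^mL\le\Lambda$.

*Case (ii).* If $u_0$ is the center of $Q$, then $\mathbf 1_Q(u)\le e^{d/4}e^{-\|u-u_0\|^2}$. The integral $\int e^{-\|Ux-u_0\|^2}\varphi(x)\,dx$ is largest at $u_0=0$, where it equals $\det(I+2U^\top U)^{-1/2}$. Thus $p_Q\le e^{d/4}A/V(U)$ for every $Q$. Lemma 2 now gives (3.2), because $4e^{1/4}\le6$.

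Next let $R^2=16(d+\log n)$. Then
$$
\mathbb P(\|X\|>R)\le A\,2^{d/2}e^{-R^2/4}\le n^{-3}.
$$
With probability at least $1-n^{-2}$, all sample points therefore lie in the ball of radius $R$. On this event every occupied cube lies within distance $\sqrt d$ of the image of that ball under $U$. Comparing support functions shows that it lies in the ellipsoid
$$
\{u:\ u^\top(R^2UU^\top+dI)^{-1}u\le2\}.
$$
The unit ball has volume at most $(2\pi e/d)^{d/2}$. The number of occupied cubes is thus at most
$$
(4\pi eR^2/d)^{d/2}\,V(U)\le24^d(1+\log n/d)^{d/2}\,V(U).
$$
Together with Lemma 3 and $N_n(U)\le1/\lambda$, this yields
$$
N_n(U)\le\lambda^{-1}\,24^dL\,(1+\log n/d)^{d/2}\min\{1,\lambda V(U)\}.
$$
Now apply (3.2) and use $6\cdot24\cdot10\le40^2$. ∎

## 4 Uniform Approximation of the Empirical Objective

Assumption 1.1 is in force throughout this section. With $G(x)=f(Ux)-F_*(x)$, expanding the square gives

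$$
\mathcal I_n(U,f)-\mathbb E_n[\varepsilon^2]-\mathcal E(U,f)=(\mathbb E_n-\mathbb E)[G^2]-2\,\mathbb E_n[\varepsilon G]. \tag{4.1}
$$

### 4.1 The Design Term

**Lemma 4.** *Let $0<\eta\le1/2$ and $\lambda_0=C_0t/(\eta^2n)$, where $C_0$ is a large universal constant. With probability at least $1-n^{-2}$, every function $G(x)=f(Ux)+bF_*(x)$ with $b\in\mathbb R$ satisfies*
$$
|(\mathbb E_n-\mathbb E)[G^2]|\le\eta\big(\mathbb E[G^2]+\lambda_0r^2\big),\qquad r^2:=\|f\|_H^2+M^2b^2.
$$

*Proof.* Suppose some $G$ violates the bound, and put $\Theta=\mathbb E[G^2]+\lambda_0r^2$. Since $G^2\le2r^2$, we have $\mathbb E[G^4]\le2\Theta^2/\lambda_0$.

Let $\mathbb E_n'$ be the average over an independent second sample. By Chebyshev's inequality, $|(\mathbb E_n'-\mathbb E)[G^2]|\le\eta\Theta/2$ with conditional probability at least $1/2$. In that case $\Delta:=|(\mathbb E_n-\mathbb E_n')[G^2]|$ exceeds $\eta\Theta/2$, and

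$$
\mathbb E_n[G^2]+\mathbb E_n'[G^2]+2\lambda_0r^2\le3\Theta+\Delta\le7\Delta/\eta. \tag{4.2}
$$

It suffices to show that, with probability at least $1-n^{-2}/2$, no $G$ with $\Delta>0$ satisfies (4.2).

Swap the $i$th points of the two samples according to independent signs $\sigma_i$. This preserves the joint law and the left side of (4.2). Condition on the $2n$ points, and take $\mathcal U$ from Lemma 1. For $U'\in\mathcal U$ define
$$
\Gamma=\mathbf K_{U'}+I+M^{-2}\mathbf F\mathbf F^\top,\qquad P=(I+2n\lambda_0\Gamma^{-1})^{-1},\qquad D=\operatorname{diag}(\sigma,-\sigma).
$$
If $U'$ represents $U$, then (2.1) shows that the vector $\mathbf g$ of values of $G$ satisfies $\mathbf g^\top\Gamma^{-1}\mathbf g\le r^2$. Inequality (4.2) then implies $|\mathbf g^\top D\mathbf g|\ge\frac\eta7\,\mathbf g^\top P^{-1}\mathbf g$. Hence $\|P^{1/2}DP^{1/2}\|_{\rm op}\ge\eta/7$.

Let $v_j$ be the columns of $P^{1/2}$, so that
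$$
P^{1/2}DP^{1/2}=\sum_{i\le n}\sigma_iA_i,\qquad A_i=v_iv_i^\top-v_{n+i}v_{n+i}^\top.
$$
We have $\|v_j\|^2\le\Gamma_{jj}/(2n\lambda_0)\le3/(2n\lambda_0)$ and $\sum_jv_jv_j^\top=P\preceq I$. Therefore
$$
\sum_iA_i^2\preceq2\sum_j\|v_j\|^2v_jv_j^\top\preceq\frac{3}{n\lambda_0}I.
$$
By (C1) and a union bound over $\mathcal U$, the probability in question is at most $4n\exp(Ct-C_0t/294)$. This is below $n^{-2}/2$ for large $C_0$. ∎

### 4.2 The Noise Term

**Lemma 5.** *Let $1/n\le\lambda\le1$ and $0<\eta\le1/2$. With probability at least $1-n^{-2}$, for all $U$ and $f$, the function $G(x)=f(Ux)-F_*(x)$ satisfies*
$$
2|\mathbb E_n[\varepsilon G]|\le\eta\,\mathcal E_n(U,f)+\frac{CM^2(N_n(U)+t)}{\eta n}.
$$

*Proof.* Condition on the design and take $\mathcal U$ from Lemma 1. For $U'\in\mathcal U$ define
$$
\Gamma=\mathbf K_{U'}+n^{-1}I+nM^{-2}\mathbf F\mathbf F^\top,\qquad P=(I+n\lambda\Gamma^{-1})^{-1}.
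$$
By (C2) and a union bound, $\boldsymbol\varepsilon^\top P\boldsymbol\varepsilon\le CM^2(\operatorname{tr}P+t)$ for all $U'\in\mathcal U$, with probability at least $1-n^{-2}$.

Let $U'$ represent $U$. Then $\Gamma\preceq\mathbf K_U+2n^{-1}I+nM^{-2}\mathbf F\mathbf F^\top$, so $\operatorname{tr}P=\operatorname{df}(\Gamma)\le N_n(U)+3$. By (2.1),
$$
n^{-1}\mathbf g^\top P^{-1}\mathbf g\le\mathcal E_n(U,f)+\lambda M^2/n.
$$
The lemma follows from $2|\boldsymbol\varepsilon^\top\mathbf g|\le\eta\,\mathbf g^\top P^{-1}\mathbf g+\eta^{-1}\boldsymbol\varepsilon^\top P\boldsymbol\varepsilon$. ∎

### 4.3 Proof of Theorem 1

Let $\lambda_0\le\lambda\le1$. Lemmas 4 and 5 and identity (4.1) show that, with probability at least $1-2n^{-2}$, all $U$ and $f$ satisfy

$$
\mathcal E_n\le2\mathcal E+\frac{CM^2t}{\eta n},\qquad
\big|\mathcal I_n-\mathbb E_n[\varepsilon^2]-\mathcal E\big|\le3\eta\,\mathcal E+\frac{CM^2(N_n(U)+t)}{\eta n}. \tag{4.3}
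$$

By (C2), $\mathbb E_n[Y^2]\le CM^2$ with probability at least $1-n^{-2}$. Since $\inf\mathcal I_n\le\mathbb E_n[Y^2]$, every minimizer then satisfies

$$
\mathcal I_n(\hat U,\hat f)\le\inf\mathcal I_n+CM^2/n. \tag{4.4}
$$

Neither (4.3) nor (4.4) uses Assumption 1.2.

Now assume (1.3). Because $\nu\le M$, it implies $A\le n$, and it allows us to use (4.3) with $\eta/4$ in place of $\eta$. For all $U$ and $f$,
$$
\nu^2\le\mathbb E[F_*(X)^2]\le2\mathcal R(U,f)+2\|f\|_H^2\le2\mathcal E(U,f)/\lambda.
$$
Thus $\mathcal E\ge\lambda\nu^2/2$, and the first part of (4.3) gives $\mathcal E_n\le3\mathcal E$. By Theorem 5, the last term in (4.3) is at most
$$
\frac{CM^2(A\Lambda+t)}{\eta\,\nu^2\,n\lambda}\,\mathcal E\le\frac\eta4\,\mathcal E,
$$
once the constant in (1.3) is large enough. This proves (a). The total failure probability is at most $4n^{-2}\le1/n$.

For (b), the error in (4.4) is at most $\eta\lambda\nu^2/2\le\eta\Phi(\lambda)$. Part (a) then gives $(1-\eta)\,\mathcal E(\hat U,\hat f)\le(1+2\eta)\,\Phi(\lambda)$. Finally, $(1+2\eta)/(1-\eta)\le1+6\eta$. ∎

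## 5 Empirical Minimizers

### 5.1 The Oracle Value

**Lemma 6.** *Under Assumption 1.3, $\Phi(\lambda)\le C(\lambda\log^kn)^{2s/(2s+k)}$ for $1/n\le\lambda\le1$.*

*Proof.* Let $h=(\lambda\log^kn)^{1/(2s+k)}$. Since $\Phi\le M^2$, we may assume $h\le1$. Put $R=M\log n$ and $g_R=g\,\mathbf 1\{\|\cdot\|\le R\}$. With $\xi\sim\mathsf N(0,I_k)$, define
$$
\tilde g(z)=\sum_{j=1}^q(-1)^{j+1}\binom qj\,\mathbb E_\xi[g_R(z+jh\xi)].
$$

If $g_R$ were replaced by $g$, the difference $\tilde g-g$ would equal $\pm\mathbb E_\xi[\Delta_{h\xi}^qg]$. By Minkowski's inequality, its $L_2$ norm under the law of $Z$ is at most $Ch^s$. The truncation changes $\tilde g(z)$ by at most $2^qM\,\mathbb P_\xi(\|z\|+q\|\xi\|>R)$. By the exponential moment bound, this change has mean square at most $Ce^{-R/M}=C/n$. Hence
$$
\mathbb E[(\tilde g(Z)-g(Z))^2]\le Ch^{2s}+C/n\le Ch^{2s}.
$$

Let $f_0(u)=\tilde g(2hu)$ on $\mathbb R^k$. With the Fourier kernel $e^{-2\pi i\langle u,\omega\rangle}$, the squared Gaussian RKHS norm on $\mathbb R^k$ is $\pi^{-k/2}\int|\widehat{f_0}(\omega)|^2e^{\pi^2\|\omega\|^2}d\omega$. The $j$th term of $f_0$ is obtained from $g_R(2h\,\cdot)$ by the Fourier multiplier $e^{-\pi^2j^2\|\omega\|^2/2}$. By Plancherel's theorem, the squared norm of $f_0$ is therefore at most
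$$
C\|g_R(2h\,\cdot)\|_{L_2}^2\le C(R/h)^k.
$$

The extension $f(u,u')=f_0(u)e^{-\|u'\|^2}$ to $\mathbb R^m$ has the same norm. Let $U$ be $B/(2h)$ padded with zero rows. Then $\mathcal E(U,f)\le Ch^{2s}+C\lambda h^{-k}\log^kn\le Ch^{2s}$. ∎

### 5.2 Proof of Theorem 2

For $n\ge n_0(M,\nu,A)$, the value $\lambda_n$ satisfies (1.3) with $\eta=1/2$. Part (a) follows from Theorem 1(b) and Lemma 6.

For part (b), use (4.3) with $\eta=1/6$, together with (4.4) and $N_n(U)\le1/\lambda$. This gives
$$
\mathcal E(\hat U,\hat f)\le3\Phi(\lambda)+CM^2\Big(\frac1{n\lambda}+\frac tn\Big).
$$
Insert Lemma 6 and the stated value of $\lambda$. ∎

### 5.3 Proof of Theorem 3

Here the constants may depend on the law, on $d$ and on $\gamma$. The affine change of coordinates in Assumption 1.2(ii) alters $V(U)$ by a bounded factor, so (3.2) holds in the original coordinates with a different constant.

Theorem 2(a) gives $\mathcal E(\hat U,\hat f)\le\Omega^{-2s}n^{o(1)}$, and $\lambda_n\ge\Omega^{-2s-k}$. Together with (3.2), this shows that for large $n$

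$$
\|\hat f\|_H^2\le n,\qquad V(\hat U)\le\Omega^kn^{o(1)}. \tag{5.1}
$$

*Lower bound.* Fix a small $\gamma>0$ and a large integer $\ell\ge1/\gamma$. We claim that

$$
\|v\|^2+\|\hat Uv\|^2\ge c\,n^{-4\gamma}\,\Omega^2\|\Pi_Sv\|^2\qquad\text{for all }v. \tag{5.2}
$$

By homogeneity we may assume $\|\Pi_Sv\|=n^\gamma/\Omega$, which tends to zero. Let $r$ be the radius of $O$. If $\|v\|>r/\ell$, the claim is immediate.

Otherwise, the points $x+jv$ with $x\in O$ and $0\le j\le\ell$ lie in the ball where the density is bounded below. The Fourier representation of $H$ and Cauchy–Schwarz give
$$
\|\Delta_u^\ell\hat f\|_\infty\le C\|\hat f\|_H\|u\|^\ell.
$$
Since $\Delta_v^\ell F_*=\Delta_{\Pi_Sv}^\ell F_*$, Assumption 1.4 yields
$$
c_\ell\,n^{s\gamma}\Omega^{-s}\le\|\Delta_v^\ell F_*\|_{L_2(O)}\le C\,\mathcal R(\hat U,\hat f)^{1/2}+C\sqrt n\,\|\hat Uv\|^\ell.
$$
The first term on the right is $\Omega^{-s}n^{o(1)}$, which is negligible compared with the left side. As $\Omega^{-s}\ge n^{-1/2}$, we obtain $\|\hat Uv\|\ge cn^{-1/\ell}\ge cn^{-\gamma}$. This proves (5.2).

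*Upper bound.* Put $\Sigma_0=I+\Omega^2\Pi_S$. By (5.2), every eigenvalue of
$$
\Sigma_0^{-1/2}(I+\hat U^\top\hat U)\Sigma_0^{-1/2}
$$
is at least $cn^{-4\gamma}$. By (5.1), its determinant is at most $n^{o(1)}$. Its largest eigenvalue is therefore at most $n^{4d\gamma+o(1)}$. Since $\gamma$ is arbitrary, the theorem follows. ∎

The statements after Theorem 3 about singular values follow from the min-max principle. For the subspace bound, note that a unit vector $v\in S^\perp$ satisfies $\sigma_k(\hat U)\|\Pi_{\hat S}v\|\le\|\hat Uv\|\le n^{o(1)}$.

## 6 Phase Transition

We now prove Theorem 4. Here $t=n^{o(1)}$.

If $m=o(\log n)$, then $\lambda_n=n^{-1+o(1)}$, and Theorem 2(a) gives $\alpha_*\ge2s/(2s+k)$. For the converse we use Stone's lower bound [19]. Over a Hölder ball of smoothness $s$ on $[0,1]^k$, with uniform design and Gaussian noise, every estimator has squared $L_2$ error at least $cn^{-2s/(2s+k)}$ with probability bounded away from zero, in the worst case. Adding the constant $1$ to a small ball embeds this problem in $\mathcal P_d$. This proves part (a).

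Theorem 2(b) gives $\alpha_*\ge2s/(4s+k)$ for every width. It remains to prove the lower bound on the risk when $m/\log n\to\infty$.

### 6.1 Construction

Fix $\gamma>0$ with $k\gamma<4s/(4s+k)$, and set
$$
\omega=n^{\frac1{4s+k}+\gamma},\qquad\delta=\omega^{-s}.
$$
Let $Z\sim\mathsf N(0,I_k)$, let $W$ be uniform on $\{-1,1\}^{d-k}$, and let $\varepsilon\sim\mathsf N(0,1)$, all independent. Define
$$
X=(Z,W),\qquad Y=1+\frac\delta k\sum_{j=1}^k\cos(\omega Z_j)+\varepsilon.
$$
The $q$th differences of the link are at most $\delta\min\{2,\omega\|h\|\}^q\le2^q\|h\|^s$. The law therefore belongs to $\mathcal P_d$ for large $n$.

Write $\kappa=n\lambda$, and normalize (1.2) as
$$
\widetilde J_n(U):=\frac{1+\kappa}{\kappa}J_n(U)=\frac{1+\kappa}{n}\,\mathbf y^\top(\mathbf K_U+\kappa I)^{-1}\mathbf y.
$$
Let $T_U$ be the integral operator of $e^{-\|U(x-x')\|^2}$ on $L_2(\mathbb P_X)$. Its eigenvalues $\mu_1\ge\mu_2\ge\cdots$ sum to one. Finally set
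$$
\rho=c_0(\omega^2/\log n)^{k/2},
$$
where $c_0$ is a small constant. The choice of $\gamma$ ensures that $\rho t=o(n)$.

### 6.2 Preparatory Lemmas

The first lemma shows that accurate prediction forces $T_U$ to have a large stable rank.

**Lemma 7.** *For large $n$, if $\|f\|_H\le n$ and $\mathcal R(U,f)\le(\delta/8k)^2$, then*
$$
\|f\|_H^2\ge\rho/4\qquad\text{and}\qquad\sum_j\mu_j^2\ge\rho\,\mu_1^2.
$$

*Proof.* Write $U=(U_1,U_2)$ according to $X=(Z,W)$, and put $\Sigma_1=U_1^\top U_1$. Let $Z'$ be an independent copy of $Z$. Condition on $W$ and apply the reproducing property. For every $\xi\in\mathbb R^k$, this gives

$$
\begin{aligned}
\big|\mathbb E[f(UX)e^{i\langle\xi,Z\rangle}]\big|^2
&\le\|f\|_H^2\,\mathbb E\big[e^{i\langle\xi,Z-Z'\rangle-\|U_1(Z-Z')\|^2}\big]\\
&=\|f\|_H^2\,\det(I+4\Sigma_1)^{-1/2}\,e^{-\xi^\top(I+4\Sigma_1)^{-1}\xi}.
\end{aligned} \tag{6.1}
$$

We have $\mathbb E[F_*(X)\cos(\omega Z_j)]\ge\delta/2k$. The bound on the risk therefore gives $\mathbb E[f(UX)\cos(\omega Z_j)]\ge\delta/4k$. Taking $\xi=\omega e_j$ in (6.1) yields
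$$
[(I+4\Sigma_1)^{-1}]_{jj}\le C\log n/\omega^2\qquad\text{for each }j\le k.
$$
Summing over $j$ bounds every eigenvalue of $(I+4\Sigma_1)^{-1}$. For small $c_0$ we conclude that

$$
\det(I+2\Sigma_1)^{1/2}\ge2^k\rho. \tag{6.2}
$$

Since $\mathbb E[f(UX)]\ge1/2$, the first claim follows from (6.1) with $\xi=0$.

For the second claim, let $T_0$ be the operator with kernel $e^{-\|U_1(z-z')\|^2}$ on $L_2(\varphi)$. Gaussian integration and the Schur test give
$$
\|T_0\|_{\rm HS}^2=\det(I+8\Sigma_1)^{-1/2},\qquad\|T_0\|_{\rm op}\le\det(I+2\Sigma_1)^{-1/2}.
$$
By (6.2), $\|T_0\|_{\rm HS}^2\ge\rho\|T_0\|_{\rm op}^2$.

Now fix $w$ and $w'$. The corresponding block of $T_U$ is unitarily equivalent to the operator on $L_2(\mathbb R^k)$ with kernel
$$
\sqrt{\varphi(z)}\;e^{-\|U_1(z-z')+U_2(w-w')\|^2}\sqrt{\varphi(z')}.
$$
This is a Gaussian function of $(z,z')$. Its quadratic part is nondegenerate and does not depend on $(w,w')$. Completing the square shows that it equals a scalar $a(w,w')$ times the kernel for $w=w'$, with $z$ and $z'$ translated separately. Its singular values are therefore $a(w,w')$ times those of $T_0$.

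With $W'$ an independent copy of $W$, it follows that
$$
\|T_U\|_{\rm HS}^2=\mathbb E[a(W,W')^2]\,\|T_0\|_{\rm HS}^2,\qquad\|T_U\|_{\rm op}^2\le\mathbb E[a(W,W')^2]\,\|T_0\|_{\rm op}^2,
$$
where the second bound uses Cauchy–Schwarz. Dividing proves the claim. ∎

The second lemma shows that a large stable rank raises the objective.

**Lemma 8.** *With probability tending to one, for all $\lambda>0$ and all $U$ with $\sum_j\mu_j^2\ge\rho\mu_1^2$,*
$$
\widetilde J_n(U)\ge1-C\sqrt{\frac tn}+c\sqrt{\frac{\rho}{nt}}+c\min\Big\{1,\frac{(1+\kappa)\rho}{n}\Big\}.
$$

*Proof.* Let $\phi(x)=\min\{3,(1+\kappa)/(x+\kappa)\}$, so that $\widetilde J_n(U)\ge n^{-1}\mathbf y^\top\phi(\mathbf K_U)\mathbf y$.

*Step 1: concentration.* We claim that, with probability tending to one, all $U$ and $\kappa$ satisfy

$$
\mathbf y^\top\phi(\mathbf K_U)\mathbf y\ge\operatorname{tr}\phi(\mathbf K_U)+\mathbf F^\top\phi(\mathbf K_U)\mathbf F-C\sqrt{nt}. \tag{6.3}
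$$

Condition on the design. For fixed $(U,\kappa)$, inequality (C3) and the Gaussian tail bound give (6.3) with failure probability $2e^{-C't}$. The constant $C'$ can be made as large as we wish by increasing $C$.

With $u=1/(1+\kappa)$ we have $\phi(x)=1/\max\{1/3,\,1+u(x-1)\}$. This function is $9$-Lipschitz in $x$, and $9n$-Lipschitz in $u$ for $x\in[0,n]$. A Lipschitz function of a symmetric matrix is Lipschitz in Frobenius norm, with the same constant.

Take a union bound over the set $\mathcal U$ of Lemma 1 and a grid of mesh $n^{-3}$ in $u$. Passing to the representative changes $\phi(\mathbf K_U)$ by $O(n^{-2})$ in operator norm. Since $\|\mathbf y\|^2\le Cn$ with probability tending to one, the claim follows.

*Step 2: the spectrum.* Apply Lemma 4 with $b=0$ and $\eta=1/2$, and put $t_0=n\lambda_0=4C_0t$. The lemma compares the empirical and population covariance operators of $UX$ on $H$. By the min-max principle, the eigenvalues $x_j$ of $\mathbf K_U$, padded with zeros, satisfy
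$$
\tfrac12n\mu_j-\tfrac12t_0\le x_j\le\tfrac32n\mu_j+\tfrac12t_0 .
$$
In particular, all of them lie in $[0,\beta]$, where $\beta:=2n\mu_1+t_0$.

If $n\mu_j\ge4t_0$, then $x_j-1\ge n\mu_j/8$. The other indices contribute at most $4t_0/n$ to $\sum_j\mu_j^2$. With $\chi:=n\sum_j\mu_j^2/t_0$, we obtain

$$
\frac1n\sum_{j\le n}(x_j-1)^2\ge\frac{t_0(\chi-4)_+}{64}. \tag{6.4}
$$

We have $\rho\mu_1^2\le\sum_j\mu_j^2\le\mu_1$, and $\rho t_0\le n$ for large $n$. These give two bounds on $\beta$:

$$
\beta\le\frac{3n}{\rho},\qquad\beta\le3\sqrt{\frac{nt_0}{\rho}}\,\max\{1,\sqrt\chi\}. \tag{6.5}
$$

*Step 3: the two terms in (6.3).* We have the identity
$$
\frac{1+\kappa}{x+\kappa}=1-\frac{x-1}{1+\kappa}+\frac{(x-1)^2}{(1+\kappa)(x+\kappa)}.
$$
Replace $x+\kappa$ by $\beta+\kappa$ in the last denominator. The result is a convex quadratic that lies below the left side on $[0,\beta]$. It is at most $3$ at both endpoints, so it also lies below $\phi$ on $[0,\beta]$.

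Now use $\sum_{j\le n}x_j=n$ and (6.4) for the trace in (6.3). For the other term use $F_*\ge1/2$ and $\phi(\mathbf K_U)\succeq\phi(\beta)I$. This yields
$$
\widetilde J_n(U)\ge1-C\sqrt{t/n}+\Xi,\qquad\Xi:=\frac1{\beta+\kappa}\Big[\frac{t_0(\chi-4)_+}{64(1+\kappa)}+\frac{1+\kappa}{4}\Big].
$$

If $\kappa\ge\beta$, then $\Xi\ge1/8$ and we are done. Otherwise $\beta+\kappa\le2\beta$. The second summand and the first bound in (6.5) then give $\Xi\ge c(1+\kappa)\rho/n$. By the inequality of arithmetic and geometric means, the bracket is at least $c\max\{1,\sqrt\chi\}$. The second bound in (6.5) then gives $\Xi\ge c\sqrt{\rho/(nt)}$. Averaging these two bounds completes the proof. ∎

The third lemma exhibits a matrix that ignores $Z$ altogether and still has a small objective. This is where a large width is needed.

**Lemma 9.** *Let $m/\log n\to\infty$. With probability tending to one, for all $\lambda>0$,*
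$$
\inf_U\widetilde J_n(U)\le1+2\delta^2+n^{-1/2+o(1)}+\frac{1+\kappa}{n},
$$
*where the $o(1)$ term does not depend on $\lambda$.*

*Proof.* Put
$$
D=\min\{m,d-k\},\qquad\zeta=\frac{\log n}{D},\qquad\ell=\Big\lceil\frac{6\log n}{\log(1/\zeta)}\Big\rceil.
$$
Then $\zeta\to0$, and hence $\ell=o(\log n)$.

Let $\theta\in[n^{-1/2},1]$ be a power of $1/2$, and define $a$ by $(1-a)^D=\theta$. Then $a\le\zeta/2$, so $a/(1-a)\le\zeta$. Let $U_\theta$ be $\tau$ times the projection onto the first $D$ coordinates of $W$, where $e^{-4\tau^2}=1-2a$. Its kernel is
$$
\prod_{j\le D}(1-a+aw_jw_j')=\sum_{E\subset\{1,\dots,D\}}b_E\prod_{j\in E}w_jw_j',\qquad b_E=\theta\Big(\frac a{1-a}\Big)^{|E|}.
$$
The coefficients $b_E$ sum to one. Those of low degree have total mass
$$
p:=\sum_{|E|\le\ell}b_E\le\theta\sum_{j\le\ell}\frac{(\log n)^j}{j!}\le\theta\Big(\frac{e\log n}{\ell}\Big)^\ell=\theta\,n^{o(1)}.
$$

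The terms with $|E|>\ell$ contribute a matrix whose diagonal entries equal $1-p$. Each off-diagonal entry has second moment
$$
\sum_{|E|>\ell}b_E^2\le\zeta^\ell\le n^{-6}.
$$
By Markov's inequality, this matrix is within $1/n$ of $(1-p)I$ in Frobenius norm, with probability at least $1-n^{-2}$. The terms with $0<|E|\le\ell$ are positive semidefinite. Hence, with probability tending to one, all $O(\log n)$ values of $\theta$ satisfy
$$
\mathbf K_{U_\theta}\succeq\theta\mathbf 1\mathbf 1^\top+(1-p-1/n)I.
$$

Given $\kappa$, choose the smallest $\theta$ that is at least $\min\{1,(1+\kappa)/\sqrt n\}$. Then
$$
\frac{p+1/n}{1+\kappa}\le n^{-1/2+o(1)},\qquad\frac{1+\kappa}{n\theta}\le n^{-1/2}+\frac{1+\kappa}{n}.
$$
For every $z>0$ we have $\mathbf y^\top(\theta\mathbf 1\mathbf 1^\top+zI)^{-1}\mathbf y\le1/\theta+\|\mathbf y-\mathbf 1\|^2/z$. Taking $z=1+\kappa-p-1/n$ gives
$$
\widetilde J_n(U_\theta)\le\frac{1+\kappa}{n\theta}+\big(1+n^{-1/2+o(1)}\big)\,\mathbb E_n[(Y-1)^2].
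$$
Finally, Chebyshev's inequality gives $\mathbb E_n[(Y-1)^2]\le1+\delta^2+n^{-1/2}\log n$ with probability tending to one. ∎

### 6.3 Main Argument

Work on the events of Lemmas 8 and 9. We may also assume that $\mathbb E_n[Y^2]\le C$ and that the first coordinates of the $X_i$ are distinct. Suppose that, for some $\lambda>0$, a minimizer satisfies $\mathcal R(\hat U,\hat f)\le(\delta/8k)^2$.

Let $U$ be a growing multiple of the projection onto the first coordinate. Then $\mathbf K_U\to I$, so $\inf J_n\le\lambda\|\mathbf y\|^2$. Also $\inf J_n\le\mathbb E_n[Y^2]$. It follows that
$$
\|\hat f\|_H^2\le Cn,\qquad\lambda\|\hat f\|_H^2\le C.
$$
Lemma 7 therefore applies. It gives $\lambda\le C/\rho$, so that $(1+\kappa)\rho/n\le C$. It also shows that $\hat U$ meets the hypothesis of Lemma 8.

Since $\widetilde J_n(\hat U)\le(1+1/n)\inf\widetilde J_n$, Lemmas 8 and 9 together give
$$
c\sqrt{\frac{\rho}{nt}}+c\,\frac{(1+\kappa)\rho}{n}\le2\delta^2+n^{-1/2+o(1)}+\frac{1+\kappa}{n}.
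$$
As $\rho\to\infty$, the last term on the right is absorbed by the second term on the left. What remains is
$$
n^{-\frac{2s}{4s+k}+\frac{k\gamma}{2}-o(1)}\le2n^{-\frac{2s}{4s+k}-2s\gamma}+n^{-\frac12+o(1)},
$$
which is false for large $n$.

Every minimizer, for every $\lambda>0$, thus has
$$
\mathcal R(\hat U,\hat f)>(8k)^{-2}\,n^{-\frac{2s}{4s+k}-2s\gamma}.
$$
Since $\gamma$ can be arbitrarily small, Theorem 4(b) follows. ∎

**Remark.** The discreteness of $W$ is not essential. Lemmas 7 and 8 use only that $W$ is independent of $Z$. In Lemma 9, adding independent uniform perturbations of size $n^{-4}$ to the coordinates of $W$ changes $\mathbf K_{U_\theta}$ by $o(1/n)$ in operator norm. The lower bound therefore also holds for a design with a density and independent coordinates, as in the setting of [2].

## 7 Open Questions

- **(Critical width)** Theorem 4 does not give the exponent when $m$ is a constant multiple of $\log n$. It also does not give sharp exponents when $d$ is a power of $n$.
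- **(Particular designs)** Theorem 4(b) is a worst-case statement. The exact exponent of a wide model under a fully Gaussian design is not determined here.
- **(Other kernels)** Lemma 3 uses the analyticity of the Gaussian kernel. For Sobolev kernels the number of degrees of freedom per cube is a power of $n$, and the transition may take a different form.
- **(Exact low rank)** It would be interesting to know for which dependent designs the minimizers annihilate $S^\perp$ exactly.
- **(Descent algorithms)** Theorem 1(a) applies to the output of any algorithm, and bounds its risk in terms of its training objective. It does not show that a descent method reaches a small value of that objective.
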